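# Monomers as spin defects: the cost of an apex in counting perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a graph on $n$ vertices becomes planar when $k$ vertices are deleted, its perfect matchings can be counted in time $n^{k+O(1)}$. The previous conditional lower bound excludes only time $n^{o(k/\log k)}$. We close this gap.

For every $k\ge3$, counting modulo an odd prime takes time $n^{k+o(1)}$, and the exact sum with edge weights $\pm1$ takes time $n^{k+1+o(1)}$. Under the strong exponential time hypothesis, randomised in the first case, neither exponent can be lowered, and exact unweighted counting needs time $n^{k-o(1)}$. The same holds for matchings of a planar graph that miss exactly $k$ vertices. The proofs treat an unmatched vertex as a defect in a spin state sum.

## 1 Introduction

### 1.1 What does an apex cost?

Counting perfect matchings is hard in general [1] and easy in the plane [2, 3]. Graph minor theory offers three ways of leaving the plane: handles, vortices and apices. Handles only multiply the running time by a constant [4, 5], whilst a vortex makes the problem #P-hard [6, 7]. Apices lie in between, for they change the degree of the polynomial running time. Our aim is to find that degree.

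**Definition 1.1.** Let $G$ be a simple graph with edge weights $w$. For $U\subset V(G)$, the partition function with *monomers* at $U$ is
$$Z(G,U)=\sum_M\prod_{e\in M}w(e),$$
where $M$ runs over the matchings whose set of uncovered vertices is exactly $U$. We write $Z(G)=Z(G,\emptyset)$. A graph is *unweighted* if all its weights equal $1$.

**Definition 1.2.** The problem $\mathrm{Apex}_k$ asks for $Z(G)$, given $G$ and at most $k$ vertices, the *apices*, whose deletion leaves a planar graph. The problem $\mathrm{Defect}_k$ asks for $\sum_{|U|=k}Z(G,U)$, given a planar graph $G$.

Both are solved in time $n^{k+O(1)}$ by trying every position of the monomers, or of the partners of the apices. Curticapean and Xia [8] proved that $\mathrm{Apex}_k$ is #W[1]-hard. They also excluded time $n^{o(k/\log k)}$ under the counting exponential time hypothesis, the logarithm being inherited from a theorem of Marx [9]. Curticapean [10] carried both results over to $\mathrm{Defect}_k$. To our knowledge these bounds have not been improved. For $k=0$, Curticapean and Wang [11] have recently matched the known algorithm with a lower bound in algebraic models.

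We use the hypotheses of [12], with $\nu$ denoting the number of variables.

- ETH: for some $\delta>0$, 3-SAT cannot be decided in time $O(2^{\delta\nu})$.
- SETH: for every $\delta>0$ there is a $d$ such that $d$-SAT cannot be decided in time $O(2^{(1-\delta)\nu})$.
- Randomised SETH: the same statement for bounded-error algorithms.

For each fixed $k\ge3$, every $\epsilon>0$ and both problems, we obtain the following. Here $\tilde O$ hides powers of $\log n$.

| Quantity | Time achieved | Time excluded | Hypothesis |
|---|---|---|---|
| unweighted, modulo a fixed odd prime | $\tilde O(n^k)$ | $O(n^{k-\epsilon})$ | randomised SETH |
| weights $\pm1$, exact | $\tilde O(n^{k+1})$ | $O(n^{k+1-\epsilon})$ | SETH |
| unweighted, exact | $\tilde O(n^{k+1})$ | $O(n^{k-\epsilon})$ | SETH |

The algorithm uses $\tilde O(n^k)$ field operations, and the extra factor $n$ pays for the length of the answer. The lower bounds hold for bipartite graphs. Under ETH they exclude time $f(k)n^{o(k)}$, which removes the logarithm from [8, 10].

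### 1.2 Crossings and defects

Our method comes from the spin state sums of Barrett and Tavares [13] and their extension to defects in the thesis of Tavares [14]. There, a planar state sum is enlarged by a crossing map. For a graded crossing, the value of a diagram depends on its drawing only through winding numbers modulo two, that is, through a spin structure. A closed surface reveals only the parity of that structure, but [14] shows that defects reveal more.

We apply this to matchings. Each monomer changes the spin structure of the punctured plane around its position. An edge sent on a detour measures the change along a closed curve of our choice. Any number of such measurements can be made at once, because the detours contribute no signs by crossing each other. We can therefore read every binary digit of the position of every monomer, as often as we like, and feed the digits to an arbitrary formula.

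Several ingredients are known. The link between dimers and spin structures is due to Cimasoni and Reshetikhin [15]. Matchings signed by their crossings appear in the work of Tesler [5] and Norine [16], and the planar graph realising the signed crossing is found in [17] and used in [6]. Sign defects attached to monomers go back to Fisher and Stephenson [18]. What we add is the simultaneous reading of the defects and a matching algorithm.

Section §2 collects the planar constructions and §3 introduces crossings. The lower bounds are proved in §4 and the algorithm is given in §5.

## 2 Planar dimer models

### 2.1 Formulas as graphs

We begin with a planar form of Valiant's translation of formulas into permanents [19]. The colour classes of a bipartite graph are called black and white. An *arithmetic formula* is a binary tree of additions and multiplications.

**Definition 2.1.** A *link* is a weighted plane bipartite graph $\Gamma$ with equally many black and white vertices. It has a black terminal $b$ and a white terminal $b'$ on its outer face, which are not adjacent, and it satisfies $Z(\Gamma,\{b,b'\})=1$. Its *value* is $Z(\Gamma)$.

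**Lemma 2.2.**

- (A1) *Replacing an edge of weight $a$ in $G$ by a link of value $a$ preserves $Z(G,U)$ for every $U\subset V(G)$.*
- (A2) *An arithmetic formula with $s$ leaves is the value of a link with $O(s)$ vertices. Each leaf is the weight of one edge, and all other weights equal $1$.*
- (A3) *An integer $a\ge1$ is the value of an unweighted link with $O(\log(a+1))$ vertices.*

*Proof.* A link has an even number of non-terminal vertices. A matching that covers them therefore covers both terminals or neither terminal by edges of the link. These two cases have total weights $a$ and $1$, which proves (A1).

A leaf $a$ is represented by a path with three edges, of weights $a,1,1$. For a sum, identify the corresponding terminals of two links. For a product of values $a,a'$, take a path with weights $a,1,a'$ and replace its outer edges by the two links. The argument for (A1) shows that these are links of values $a+a'$ and $aa'$. This proves (A2).

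For (A3), apply Horner's rule to the binary expansion of $a$, writing $2=1+1$. ∎

### 2.2 Pinned models

It is convenient to have one object that reduces to both of our problems.

**Definition 2.3.** A *pinned model* is a plane bipartite graph $G$ with weights $\pm1$ and with $k$ more black than white vertices, together with disjoint sets $S_1,\dots,S_k$ of black vertices. Put $S=\bigcup_iS_i$. A *transversal* is a subset of $S$ with exactly one element in each $S_i$. We require $Z(G,U)=0$ for every $k$-element set $U\subset S$ that is not a transversal. The *amplitude* of the model is
$$W(G)=\sum_{U\text{ transversal}}Z(G,U).$$

The pendant paths in the next proof are borrowed from [10].

**Lemma 2.4.** *Let $G$ be a pinned model with $n$ vertices. The following hold for each of the problems $\mathrm{Apex}_k$ and $\mathrm{Defect}_k$.*

- (B1) *$W(G)$ can be computed from at most $k+1$ bipartite instances with weights $\pm1$ and $O(kn)$ vertices.*
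- (B2) *For $Q\ge2$, the residue $W(G)\bmod Q$ can be computed from at most $k+1$ unweighted bipartite instances with $O(kn\log Q)$ vertices. Their answers are needed only modulo $Q$.*

*Proof.* Add $k$ white vertices and join the $i$-th one to all of $S_i$ by edges of weight $1$. The resulting instance of $\mathrm{Apex}_k$ has answer $W(G)$.

For $\mathrm{Defect}_k$, form $G_\ell$ by attaching $\ell$ pendant paths $v\,v'v''$, with weights $1$, at each vertex $v\notin S$. Consider a matching of $G_\ell$ with exactly $k$ monomers. Its restriction to $G$ leaves a set $U$ uncovered, and $|U|\ge k$ by the imbalance of the colours. Each $v\in U$ produces a monomer of $G_\ell$: either $v$ itself, or the end $v''$ of the pendant path into which $v$ is matched. Hence $|U|=k$, and every other pendant path has its edge $v'v''$ in the matching. The answer for $G_\ell$ is therefore
$$c(\ell)=\sum_{|U|=k}Z(G,U)\,(1+\ell)^{|U\setminus S|}.$$
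This is a polynomial of degree at most $k$, so its $(k+1)$-st finite difference vanishes. Thus
$$W(G)=c(-1)=\sum_{\ell=0}^k(-1)^\ell\binom{k+1}{\ell+1}c(\ell).\tag{2.1}$$

For (B2), first replace each edge of weight $-1$ by an unweighted link of value $Q-1$. This preserves the imbalance, and it preserves $Z(G,U)$ modulo $Q$ for $U\subset S$. The same constructions now apply, since (2.1) has integer coefficients. ∎

## 3 Spin dimer models

### 3.1 Graded crossings

An edge has two states, empty and occupied, to which we give degrees $0$ and $1$. The non-trivial bicharacter of $\mathbb Z_2$ then defines, as in [13, 14], the crossing map
$$\lambda(x\otimes y)=(-1)^{|x||y|}\,y\otimes x .$$

**Definition 3.1.** A *diagram* $D$ is a weighted bipartite graph drawn in the plane with polygonal edges. No edge passes through a vertex, and edges meet away from their ends only in finitely many transverse double points. An edge may cross itself. The *spin partition function* is
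$$Z_\lambda(D,U)=\sum_M(-1)^{\operatorname{cr}(M)}\prod_{e\in M}w(e).$$
The sum is over the matchings with uncovered set $U$, and $\operatorname{cr}(M)$ counts the double points at which both strands belong to $M$.

The crossing can be built from planar pieces [17]. We verify this directly, since we need it in the presence of monomers.

**Lemma 3.2.** *Every diagram $D$ determines a plane bipartite graph $G$ with $V(D)\subset V(G)$ and*
$$Z(G,U)=Z_\lambda(D,U)\quad\text{for all }U\subset V(D).$$
*The size of $G$ is linear in the number of vertices, edges and double points of $D$. The new weights are $\pm1$, and equally many black and white vertices are added.*

*Proof.* Consider the ladder formed by the paths $u_1u_2u_3$ and $v_1v_2v_3$ and the rungs $u_iv_i$. The middle rung has weight $-1$ and the other edges have weight $1$. The corners occur in the cyclic order $u_1,u_3,v_3,v_1$. Deleting a set of corners leaves the following partition function.

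| Corners deleted | Value |
|---|---|
| none | $1+1-1=1$ |
| $\{u_1,v_3\}$ or $\{u_3,v_1\}$ | $1$ |
| all four | $-1$ |
| $\{u_1,v_1\}$ or $\{u_3,v_3\}$ | $1-1=0$ |
| $\{u_1,u_3\}$, $\{v_1,v_3\}$, or an odd set | $0$ |

Direct each edge of $D$ from black to white and cut it into pieces at its double points. Put its weight on the first piece and weight $1$ on the others. At a double point the two incoming pieces are neighbours in the cyclic order. We can therefore insert a ladder, with these pieces attached to $v_1,v_3$ and their continuations attached to the opposite corners $u_3,u_1$. Colouring $u_1,u_3,v_2$ black makes the graph bipartite. To keep it simple, replace each piece by a link with three edges.

Fix which pieces are occupied and sum over the matchings inside the ladders. By the table, the result vanishes unless each edge of $D$ is wholly occupied or wholly empty. In that case the occupied edges form a matching $M$ with uncovered set $U$, and the ladders contribute $(-1)^{\operatorname{cr}(M)}$. ∎

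### 3.2 Moving an edge

We next determine how the spin partition function depends on the drawing.

**Lemma 3.3.** *Let the diagram $D'$ be obtained from $D$ by redrawing an edge $e$ as a curve $e'$ with the same ends. Let $T$ be the set of vertices, other than these ends, about which the closed curve $e\cup e'$ has odd winding number. Let $\kappa$ be the number of self-crossings of $e$ plus that of $e'$. Then $Z_\lambda(D',U)$ is obtained from $Z_\lambda(D,U)$ by the substitution*
$$w(e)\longmapsto(-1)^{\kappa+|T|}\,(-1)^{|T\cap U|}\,w(e).\tag{3.1}$$

*Proof.* Only the matchings $M$ containing $e$ are affected. Any other edge of $M$ avoids the ends of $e$. It crosses $e\cup e'$ an odd number of times exactly when one of its ends is in $T$ and the other is not. These edges cover each vertex of $T\setminus U$ once and no vertex of $T\cap U$. Hence $\operatorname{cr}(M)$ changes by $\kappa+|T\setminus U|$ modulo two. ∎

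The first sign in (3.1) is a constant and can be absorbed into the weight. The second is the holonomy, along $e\cup e'$, of the change of spin structure caused by the monomers. Neither sign depends on how the other edges are drawn.

**Example 3.4.** Take a path $s\,v\,s'$ and a separate edge $e$. Pull $e$ around $s$, so that it crosses $sv$ once, and give it weight $-1$. A monomer at $s$ leaves $vs'$ occupied and gives $Z_\lambda=-1$. A monomer at $s'$ leaves $sv$ occupied and gives $Z_\lambda=+1$. The edge $e$ has read the position of the monomer.

## 4 Models with defects

### 4.1 Reading the defects

Let $S_i=\{i\}\times\{0,\dots,N-1\}$ for $1\le i\le k$, and let $S$ be their union. We now make many measurements like that of Example 3.4 at once.

**Proposition 4.1.** *Let $\Phi(\chi_1,\dots,\chi_r)$ be an arithmetic formula with $s$ leaves. Suppose that each $\chi_j$ occurs at exactly one leaf and that the other leaves are $\pm1$. Given $T_1,\dots,T_r\subset S$, there is a pinned model $G$ such that*
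$$Z(G,U)=\Phi\big((-1)^{|T_1\cap U|},\dots,(-1)^{|T_r\cap U|}\big)\tag{4.1}$$
*for every transversal $U$. It has $O\big((r+1)^2(s+kN)\big)$ vertices, and it can be constructed within this time bound up to logarithmic factors.*

*Proof.* Let $H$ be the link of $\Phi$, and let $e_j$ be the edge carrying $\chi_j$. Draw $H$ without crossings and with straight edges on an $O(s)\times O(s)$ integer grid in the half-plane $x<0$. This takes linear time [20].

For each $i$ take an unweighted path $P_i$ with $2N-1$ vertices, whose $N$ black vertices are the elements of $S_i$. Lay the paths one after another on the horizontal axis, at the points $(1,0),\dots,(m,0)$, where $m=k(2N-1)$.

Let $U\subset S$ have $k$ elements. If $U$ is not a transversal, it misses some $P_i$. That path has odd order, so no matching has uncovered set $U$, however the edges are drawn. If $U$ is a transversal, each $P_i-U$ has exactly one perfect matching. The present drawing has no crossings, so its spin partition function is $\Phi(w(e_1),\dots,w(e_r))$.

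Now redraw each $e_j$ as a polygonal curve through the points
$$(0,j),\ (1,\pm j),\ (2,\pm j),\ \dots,\ (m,\pm j),\ (m+j,\,r+j),\ (0,\,r+j),$$
taking the minus sign in $(a,\pm j)$ exactly when the vertex $(a,0)$ belongs to $T_j$. Perturb these points vertically to reach general position.

The downward ray from $(a,0)$ meets the closed curve $e_j\cup e_j'$ once if $(a,0)\in T_j$, and does not meet it otherwise. The set $T$ of Lemma 3.3 thus consists of $T_j$ and possibly some vertices of $H$. In particular $T\cap U=T_j\cap U$. Give $e_j$ the weight $(-1)^{\kappa+|T|}$, which does not depend on $U$. Applying Lemma 3.3 to $e_1,\dots,e_r$ in turn shows that the new diagram has the right-hand side of (4.1) as its spin partition function. Lemma 3.2 converts it into a plane graph $G$. Each $P_i$ supplies one surplus black vertex, so $G$ is a pinned model.

It remains to count the double points.

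- The half-plane $x\le0$ contains $2r$ new segments and $O(s)$ edges of $H$, and the latter do not cross each other. This gives $O(rs)$ double points.
- Each of the $m$ unit strips between $x=0$ and $x=m$ meets at most $2r+1$ segments in its interior, and so does the half-plane $x\ge m$. This gives $O(r^2m)$ double points.

They are found by testing the pairs just counted and sorting along each segment. The coordinates have logarithmic length, and the perturbation can be made symbolically, since each comparison involves at most three segments. The winding parities for the vertices of $H$ are found with vertical rays. ∎

**Corollary 4.2.** *Let $\varphi$ be a Boolean formula over AND, OR and NOT with $h$ leaves. Suppose each variable $z$ comes with a set $T_z\subset S$, and takes the value $|T_z\cap U|\bmod2$ at a transversal $U$. Then one can construct a pinned model with $kNh^{O(1)}$ vertices and*
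$$W(G)=2^h\cdot\#\{U:\varphi\text{ is true at }U\}.$$

*Proof.* Rewrite $\varphi$ using only AND and NOT, without double negations. Let $h(\psi)$ be the number of leaves of a subformula $\psi$, and put
$$\Phi_z=1-\chi,\qquad\Phi_{\psi\wedge\psi'}=\Phi_\psi\Phi_{\psi'},\qquad\Phi_{\neg\psi}=2^{h(\psi)}-\Phi_\psi.\tag{4.2}$$
Each occurrence of $z$ receives its own $\chi$, with the set $T_z$. By induction, $\Phi_\psi$ equals $2^{h(\psi)}$ when $\psi$ is true and $0$ otherwise. There are at most $2h$ negations, so $\Phi_\varphi$ can be written with $O(h^2)$ leaves, all constants being $\pm1$. Apply Proposition 4.1. ∎

### 4.2 Lower bounds

Each monomer stores $\log_2N$ Boolean variables in a graph of size close to $N$. This accounts for the exponent $k$. When signs are allowed, one more block of variables can be stored in the digits of the answer.

**Theorem 4.3.** *Fix $k\ge2$ and $0<\epsilon<1$. The following hold for both $\mathrm{Apex}_k$ and $\mathrm{Defect}_k$, even on bipartite graphs.*

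- (C1) *Under SETH, unweighted instances cannot be solved in time $O(n^{k-\epsilon})$.*
- (C2) *Under randomised SETH, for every odd prime $p$, unweighted instances cannot be solved modulo $p$ in time $O(n^{k-\epsilon})$.*
- (C3) *Under SETH, instances with weights $\pm1$ cannot be solved in time $O(n^{k+1-\epsilon})$.*

*Proof.* Let $\varphi$ be any Boolean formula with $\nu$ variables and $h$ leaves, and let $\#\varphi$ be its number of satisfying assignments. We write $\mathrm{poly}$ for a polynomial in $h$ and $\nu$. For $d$-SAT with $d$ fixed, $h$ is polynomial in $\nu$.

(C1). Add dummy variables so that $k$ divides $\nu$. Split the variables into $k$ equal blocks and put $N=2^{\nu/k}$. For the $j$-th variable $z$ of block $i$, let
$$T_z=\{(i,x):\text{the }j\text{-th binary digit of }x\text{ is }1\}.$$
Transversals now correspond bijectively to assignments. Corollary 4.2 gives a pinned model with $N\cdot\mathrm{poly}$ vertices and
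$$W(G)=2^h\,\#\varphi.\tag{4.3}$$
Apply (B2) with $Q=2^\nu+1$. Since $Q$ is odd and exceeds $\#\varphi$, the residue of (4.3) determines $\#\varphi$. An algorithm with running time $O(n^{k-\epsilon})$ would thus compute $\#\varphi$ in time $2^{(1-\epsilon/k)\nu}\,\mathrm{poly}$, contrary to SETH.

(C2). Taking $Q=p$ instead computes $\#\varphi\bmod p$ within the same time. Valiant and Vazirani [21] show how to conjoin $O(\nu)$ random parity constraints so that a satisfiable formula is left with exactly one solution with probability $\Omega(1/\nu)$. An unsatisfiable formula stays unsatisfiable. Each parity constraint has a Boolean formula of size $O(\nu^2)$. Hence $O(\nu)$ trials decide satisfiability with bounded error.

(C3). Use $k+1$ equal blocks, with $N=2^{\nu/(k+1)}\ge2$. Treat the first $k$ blocks as above, and regard the last as an integer $0\le y<N$. Choose a prime $N<q\le2N$ and put $Q=q^{k+1}$, an odd number exceeding $2^\nu$.

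The differences of distinct values of $y$ are invertible modulo $Q$. Lagrange interpolation therefore gives polynomials $\beta_j\in\mathbb Z[t]$, of degree less than $N$ and with coefficients in $[0,Q)$, such that $\beta_j(y)$ is congruent modulo $Q$ to the $j$-th binary digit of $y$.

In (4.2), put $\Phi_z=2\beta_j(t)$ when $z$ is the $j$-th variable of the last block. Let $P(t)\in\mathbb Z[t]$ be the sum of $\Phi_\varphi$ over all transversals. Then $\deg P\le hN$ and
$$\sum_{y=0}^{N-1}P(y)\equiv2^h\,\#\varphi\pmod Q.\tag{4.4}$$

Measure a polynomial by the sum of the absolute values of its coefficients. Each $\Phi_z$ has norm at most $2NQ$. By induction on (4.2), a subformula $\psi$ containing $g$ negations gives norm at most $2^g(2NQ)^{h(\psi)}$. The coefficients of $P$ are thus at most $N^k(8NQ)^h$ in absolute value. This is less than $2^{b-1}$ for some $b=O(h\nu)$, so they can be read from the integer $P(2^b)$ as signed digits in base $2^b$.

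By Horner's rule, $\beta_j(2^b)$ has an arithmetic formula with $O(N(b+\log Q))$ leaves $\pm1$. After substituting $t=2^b$, Proposition 4.1 applies with $s=N\cdot\mathrm{poly}$ and $r\le h$. It gives a pinned model with $N\cdot\mathrm{poly}$ vertices and amplitude $P(2^b)$.

By (B1), an algorithm with running time $O(n^{k+1-\epsilon})$ would yield $P$ in time $N^{k+1-\epsilon}\,\mathrm{poly}$. The interpolation and the evaluation of (4.4) take time $N^2\,\mathrm{poly}$ by elementary methods. As $k\ge2$, we would obtain $\#\varphi$ in time $2^{(1-\epsilon/(k+1))\nu}\,\mathrm{poly}$, contrary to SETH. ∎

We can also let $k$ vary. For the classes #W[$t$] we refer to [22].

**Corollary 4.4.** *The following hold for both problems on unweighted bipartite graphs.*

- (D1) *Under ETH there is no algorithm with running time $f(k)n^{o(k)}$, for any function $f$.*
- (D2) *Counting the satisfying assignments with exactly $k$ ones of an arbitrary Boolean formula reduces to the problem by a polynomial-time Turing reduction that preserves $k$. In particular, the problem is #W[$t$]-hard for every $t$.*

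*Proof.* Suppose the running time is $f(k)n^{g(k)}$, where $g(k)\ge1$. For each fixed $k$, the proof of (C1) decides 3-SAT in time $2^{\nu g(k)/k}\,\mathrm{poly}$. Under ETH, $g(k)/k$ is therefore bounded away from zero.

For (D2), let the formula have variables $y_0,\dots,y_{N-1}$. Introduce variables $z_{i,x}$ with $T_{z_{i,x}}=\{(i,x)\}$. Substitute $y_x=\bigvee_iz_{i,x}$, and conjoin $\neg(z_{i,x}\wedge z_{i+1,x'})$ for all $i<k$ and $x\ge x'$. The transversals satisfying the new formula list, in increasing order, the ones of a satisfying assignment of weight $k$. Apply Corollary 4.2, and then (B2) with $Q=2^N+1$. ∎

## 5 Evaluating all defect configurations

### 5.1 A standard diagram

To match the lower bounds we must evaluate each set of monomers in almost constant amortised time. Monomers on a single face are governed by the minors of one matrix [23]. Elsewhere the matrix depends on the monomers, so we first choose a drawing in which this dependence is simple.

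Let $G$ be a plane graph with weights in a field. Make it connected by adding edges of weight $0$, and choose a spanning tree. The boundary of a thin neighbourhood of the tree is a simple closed curve. It crosses every non-tree edge twice and no tree edge. Subdivide each non-tree edge at these two points, with weights $w(e),1,1$. By (A1), this preserves $Z(G,U)$ for sets $U$ of original vertices. Finally, at one corner of each original vertex, push the curve inwards until it touches that vertex.

The graph has grown by a constant factor. All its vertices lie on the curve, and we number them $1,\dots,n$ in their order along it. Every edge is *inner* or *outer*, according to its side of the curve. Two pairs $i<j$ and $i'<j'$ *interleave* if $i<i'<j<j'$ or $i'<i<j'<j$. By planarity, edges on the same side never interleave.

For a list of vectors in a space with an alternating form $\omega$, put
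$$\operatorname{Pf}(a_1,\dots,a_m)=\sum_M(-1)^{\iota(M)}\prod_{\{i<j\}\in M}\omega(a_i,a_j).$$
Here $M$ runs over the partitions of $\{1,\dots,m\}$ into pairs, and $\iota(M)$ counts the interleaving pairs of pairs. The Pfaffian is multilinear and alternating in its arguments. It equals $1$ on the empty list and $0$ on lists of odd length.

Take a space with basis $v^+,v^-$ for $1\le v\le n$. For $i<j$, set $\omega(i^+,j^+)=w(ij)$ if $ij$ is an inner edge, and $\omega(i^-,j^-)=-w(ij)$ if it is an outer edge. Extend by antisymmetry, and let all other products of basis vectors vanish. For $v\notin U$ define
$$\varepsilon_v(U)=(-1)^{\#\{v'<v\,:\,v'\notin U\}},\qquad a_v(U)=v^++\varepsilon_v(U)\,v^-.\tag{5.1}$$

**Lemma 5.1.** *With the vectors listed in increasing order of $v$,*
$$Z(G,U)=\operatorname{Pf}\big((a_v(U))_{v\notin U}\big).$$

*Proof.* Let $i<j$ lie outside $U$. The product $\omega(a_i,a_j)$ vanishes if $ij$ is not an edge, and equals $w(ij)$ if it is an inner edge. For an outer edge it equals $(-1)^\mu w(ij)$, where $\mu$ counts the vertices strictly between $i$ and $j$ that are not in $U$.

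Let $M$ be a matching with uncovered set $U$. For an outer edge of $M$, the number $\mu$ has the parity of the number of edges of $M$ that interleave with it. Every interleaving pair contains exactly one outer edge. The product of the signs $(-1)^\mu$ is therefore $(-1)^{\iota(M)}$, which cancels the sign in the Pfaffian. ∎

### 5.2 Elimination

The vector $a_v(U)$ depends only on how many monomers precede $v$. It is thus determined as soon as the monomers have been confined to intervals that avoid $v$. We shrink these intervals step by step, and eliminate each vector once it is determined. Recursive elimination on a small active set is a familiar device in algebraic matching algorithms; see for instance [24].

**Proposition 5.2.** *Fix $k\ge3$. For a planar graph with $n$ vertices and weights in a field, all the values $Z(G,U)$ with $|U|\le k$ can be computed with $O(n^k\log n)$ field operations. For $k\ge4$, $O(n^k)$ operations suffice.*

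*Proof.* Pass to the standard diagram and fix $j\le k$. Halve $\{1,\dots,n\}$ repeatedly, so that at depth $d$ it is divided into at most $2^d$ intervals of length at most $\lceil n/2^d\rceil$.

The *profile* at depth $d$ of a $j$-element set $U$ records how many of its elements lie in each interval. There are at most $2^{dj}$ profiles at depth $d$, and for $d>0$ each refines a unique profile at depth $d-1$. The *active set* $X$ of a profile is the union of the intervals with positive count.

For each profile we store a scalar $c$, a list $L$ of at most $|X|$ vectors, and vectors $v^\pm$ for $v\in X$. Only the matrix of their products under $\omega$ is kept, and its order is at most $3|X|$. We maintain the identity
$$Z(G,U)=c\cdot\operatorname{Pf}\big(L,\,(a_v(U))_{v\in X\setminus U}\big)\tag{5.2}$$
for all $U$ with the given profile, where $a_v(U)$ is formed from the stored vectors by (5.1). By Lemma 5.1 we may start, before depth $0$, with $c=1$, $L$ empty and all vertices active.

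Consider a refinement with active set $X'\subset X$. We proceed in three steps.

*Step 1.* For $v\in X\setminus X'$, the new profile determines the number of monomers preceding $v$, and hence determines $a_v(U)$. Move these vectors to the end of $L$, keeping their order. The sign of this permutation is
$$\prod_{v\in X\setminus X'}(-1)^{\#\{v'\in X'\setminus U\,:\,v'<v\}}.$$
It too is determined by the profile, and we absorb it into $c$.

*Step 2.* Suppose $L$ contains $a,a'$ with $\omega(a,a')\ne0$. Move them to the front and absorb the sign into $c$. Replace every other stored vector $x$ by
$$x-\frac{\omega(x,a')}{\omega(a,a')}\,a+\frac{\omega(x,a)}{\omega(a,a')}\,a',$$
which is orthogonal to both $a$ and $a'$. This map is linear, so it commutes with forming $a_v(U)$. It leaves the Pfaffian unchanged, because the Pfaffian is alternating. We may now delete $a,a'$ and multiply $c$ by $\omega(a,a')$. Repeat until the vectors of $L$ are mutually orthogonal.

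*Step 3.* If $|L|>|X'|$, then every pairing in (5.2) pairs two vectors of $L$, and so the Pfaffian vanishes. In this case set $c=0$ and empty $L$.

This restores both (5.2) and the bound on $|L|$. There are at most $|X|$ eliminations, each costing $O(|X|^2)$ operations.

At the last depth the intervals are single vertices, so $X=U$. The value $Z(G,U)$ is then $c$ if $L$ is empty and $0$ otherwise. The total number of operations is
$$O\Big(\sum_{d=0}^{\lceil\log_2n\rceil}2^{dj}\,(n/2^d)^3\Big).$$
This is $O(n^3)$ for $j<3$, $O(n^3\log n)$ for $j=3$, and $O(n^j)$ for $j>3$. ∎

Together with §4 this gives the main result.

**Theorem 5.3.** *Fix $k\ge3$. Both $\mathrm{Apex}_k$ and $\mathrm{Defect}_k$ can be solved with $\tilde O(n^k)$ field operations. They can be solved in time $\tilde O(n^k)$ modulo a fixed prime, and exactly in time $\tilde O(n^{k+1})$ when the weights are $\pm1$. The exponent $k$ is optimal for every odd prime under randomised SETH, and the exponent $k+1$ is optimal under SETH.*

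*Proof.* For $\mathrm{Defect}_k$, add the values of Proposition 5.2 with $|U|=k$. For $\mathrm{Apex}_k$, apply the proposition to the planar graph $G_0$ left by deleting the apices. There are $O(n^k)$ ways to match the apices to each other or into $G_0$. Each contributes its weight times $Z(G_0,U)$, where $U$ is the set of partners in $G_0$.

The input has at most $(k+3)n$ edges. With weights $\pm1$, the answer is therefore at most $2^{(k+3)n}$ in absolute value. It is recovered by Chinese remaindering from its residues modulo $O(n)$ primes of $O(\log n)$ bits.

Optimality is Theorem 4.3. ∎

## 6 Final remarks

### 6.1 Summary of results

**The exponent.** From $k=3$ onwards, each further apex or monomer multiplies the running time by a factor $n$, subject to the stated hypotheses. This is exact for counting modulo an odd prime and for exact evaluation with signs (Theorem 5.3).

**The logarithmic gap.** For unweighted graphs, the lower bound $n^{\Omega(k/\log k)}$ of [8, 10] becomes $n^{\Omega(k)}$ under ETH and $n^{k-o(1)}$ under SETH. The reductions start from arbitrary formulas, so they also establish hardness for every level of the #W-hierarchy.

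**The role of spin.** As a function of the monomer positions, a planar partition function can be any formula in their binary digits (Proposition 4.1 and Corollary 4.2). This rests on the independence of the measurements in Lemma 3.3.

### 6.2 Future research directions

Three questions are left open.

First, the bit complexity of exact unweighted counting is determined only up to one factor of $n$. The proof of (C3) needs signs, because removing them by (B2) with a modulus as long as the answer makes the graph too large.

Second, the algorithm is not sharp for $k\le2$, where its cubic elimination dominates. Planar separators may lower the cost in these cases.

Third, Curticapean and Xia [8] leave a similar logarithmic gap for the permanent modulo $2^k$. Our reduction does not close it, since every measurement contributes a factor of two to (4.3).
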